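\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{The exact range of the entropy inequalities from reflection positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casini showed that the exponentials of the integer index Renyi entropies of reflected subsystems form positive matrices, and asked for which other indices and exponents this is true. We answer this question for general quantum systems and for a massive quantum field theory. For general systems we find all uniformly continuous functions of the spectrum which are reflection positive, and show that even the linear inequality fails for every non-integer index. For the free massive scalar in two dimensions we find all reflection positive exponentials of finite linear combinations of Renyi entropies. They correspond to products of cyclotomic polynomials, and give inequalities which refine Casini's. In particular, no exponential of the entanglement entropy of this field is a correlator, and infinite divisibility fails for every Renyi index.
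\end{abstract}

\section{Introduction}

Much of what is known in general about entanglement in extended systems comes from inequalities. The standard example is strong subadditivity, which leads to the entropic c-theorem \cite{cth}. The Renyi entropies $S_n=(1-n)^{-1}\log\tr\rho^n$ do not obey it for $n\neq1$. Casini \cite{casini} found that those of integer index obey instead an infinite family of inequalities of a different origin.

Let $A_1,A_2,\dots$ be subsystems of a quantum system, not necessarily commuting. Let $\bar A_1,\bar A_2,\dots$ be their images under the modular conjugation in a purification of the state. The result of \cite{casini} is that
\begin{equation}
\left\{e^{-\lambda S_n(A_i\bar A_j)}\right\}_{i,j}\geq0\label{rp}
\end{equation}
as a matrix, provided that
\begin{equation}
n\in\{2,3,\dots\}\,,\qquad \frac{\lambda}{n-1}\in\{1,2,\dots\}\,.\label{range}
\end{equation}
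We use the word positive for positive semidefinite matrices. For two subsystems (\ref{rp}) is the linear inequality
\begin{equation}
\delta_n(A,B)\equiv2S_n(A\bar B)-S_n(A\bar A)-S_n(B\bar B)\geq0\,.\label{lin}
\end{equation}
For the vacuum of a two dimensional quantum field theory (QFT), the $A_i$ are regions in the wedge ${\cal W}=\{y^1>|y^0|\}$ and $\bar A=-A$. There one replaces $-S_n(A\bar B)$ by the finite quantity $I_n(A,\bar B)=S_n(A)+S_n(\bar B)-S_n(A\bar B)$, which only rescales rows and columns.

The inequalities (\ref{rp}) are necessary for $e^{-\lambda S_n}$ to be a correlator of fields located at the endpoints of the intervals. For this reason \cite{casini} asks when they extend beyond (\ref{range}), in particular to the entropy $S_1$ and to all $\lambda>0$. The latter property is called infinite divisibility.

The evidence has been mixed. In \cite{casini} both extensions are shown to hold for the massless fermion, and infinite divisibility passes numerical tests for free massive fields. The same paper reports numerical violations for some finite systems, and for $S_2$ in two conformal models. Casini and Huerta \cite{ch} studied the conjecture that infinite divisibility holds for the entanglement entropy in QFT. They found counterexamples among holographic minimal surfaces, but none among the exact QFT results. They also noted that the Renyi entropies of free fields pass the tests in the continuum, though not on a lattice. Further consequences and examples appear in \cite{blanco}. To our knowledge the range of (\ref{rp}) has not been determined either for general systems or for any massive QFT.

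We prove two statements. Throughout, $0<n<\infty$.

\medskip
\noindent{\bf (I)} {\sl The linear inequality (\ref{lin}) holds in all finite quantum systems if and only if $n$ is an integer $\geq2$. For $\lambda\neq0$, (\ref{rp}) holds in all of them if and only if (\ref{range}) holds. Moreover, let $F$ be a real function of the nonzero eigenvalues, uniformly continuous for the maximum distance between ordered spectra padded with zeros. Then $\{F(\rho_{A_i\bar A_j})\}$ is always positive if and only if
\begin{equation}
F(\rho)=\sum_\kappa\gamma_\kappa\prod_i\tr\rho^{\kappa_i}\,,\qquad\gamma_\kappa\geq0\,,\qquad\sum_\kappa\gamma_\kappa<\infty\,,\label{series}
\end{equation}
where $\kappa$ runs over the partitions with all parts $\geq2$, including the empty one.}

\medskip
\noindent{\bf (II)} {\sl Consider the vacuum of the free massive real scalar in two dimensions. Let $\lambda_n$ be real numbers, nonzero for finitely many $n$, and put
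\begin{equation}
Z(A,B)=\exp\sum_n\lambda_nI_n(A,\bar B)\,.\label{Z}
\end{equation}
The matrices $\{Z(A_i,A_j)\}$ are positive for all finite families of multi-interval regions in ${\cal W}$ if and only if only integers $n\geq2$ occur, and
\begin{equation}
b_d\equiv\sum_{n:\ d|n}\frac{\lambda_n}{n-1}\in\{0,1,2,\dots\}\qquad\textrm{for every integer }d\geq2\,.\label{bd}
\end{equation}}

For a single index (\ref{bd}) reduces to (\ref{range}). Hence (\ref{range}) is also the exact range in which (\ref{rp}) holds for the vacuum of every QFT. With several indices (\ref{bd}) allows negative $\lambda_n$, and this gives inequalities for the scalar which general systems do not obey.

Statement (I) is proved in section 2. It is an analogue of the theorems on entrywise positivity preservers of Schoenberg and his successors \cite{schoenberg}, and uses finite differences as that literature does. Statement (II) is the main result and occupies sections 3 to 5. The idea is that short intervals produce the correlators of $\phi^2$ for $\sum\lambda_n$ free fields. These have a state of negative norm unless $\sum\lambda_n$ is a nonnegative integer, and in that case they have a null state. The null state must be orthogonal to the states of all regions, and this determines the allowed $\lambda_n$.

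\section{Reflection positive functions of the spectrum in quantum mechanics}

We use a class of systems with explicit spectra. Take probabilities $P_h$ and, for each $i$, conditional probabilities $p_i(a|h)$ on a common finite alphabet. Let $\rho=\sum_hP_h|h\rangle\langle h|$, with orthonormal vectors $|h\rangle$ in a large enough space. Define $A_i$ as the first factor of a tensor decomposition in which
\[
|h\rangle=\sum_a\sqrt{p_i(a|h)}\,|a\rangle\otimes|a,h\rangle\,.
\]
Such a decomposition exists because the right hand sides are orthonormal. In the purification $\sum_h\sqrt{P_h}|h\rangle|h\rangle^*$, the subsystem $\bar A_j$ is the corresponding factor of the conjugate space. Thus $\rho_{A_i\bar A_j}$ is diagonal, with eigenvalues
\begin{equation}
\sum_hP_h\,p_i(a|h)\,p_j(a'|h)\label{spec}
\end{equation}
labelled by $(a,a')$. In \cite{casini} $\rho$ is taken invertible. Mixing $\rho$ with a small multiple of the identity achieves this, and preserves any strict violation by continuity.

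We begin with the linear inequality. Let $h=\pm1$ with equal probabilities. For $r\geq2$ and $a\in\{\pm1\}^r$ write $u_a=\sum_ia_i$ and $\chi_a=\prod_ia_i$. Define two subsystems $A_\pm$ by
\[
p_\pm(a|h)=2^{-r}(1\pm\chi_a)(1+\epsilon hu_a)\,,
\]
with $\epsilon$ small. The nonzero eigenvalues (\ref{spec}) are $4^{1-r}(1+\epsilon^2u_au_{a'})$, and so
\[
\tr\rho^n_{A_i\bar A_j}=4^{(1-r)(n-1)}\sum_{k\geq0}\binom nk\epsilon^{2k}m_k^im_k^j\,,\qquad m^\pm_k=2^{-r}\sum_a(1\pm\chi_a)u_a^k\,.
\]
The difference $m_k^+-m_k^-$ vanishes for $k<r$ and equals $2\,r!$ for $k=r$. Therefore
\begin{equation}
\delta_n(A_+,A_-)=4\,r!\;n\prod_{j=2}^{r-1}(n-j)\;\epsilon^{2r}+O(\epsilon^{2r+2})\,.\label{defect}
\end{equation}
Expanding $(1+t)\log(1+t)$ gives the same formula for $n=1$.

The coefficient is negative for $r=3$ if $n<2$, and for $r=\lfloor n\rfloor+2$ if $n>2$ is not an integer. Together with the result of \cite{casini}, this proves the first assertion of (I). For $r=2$ the coefficient is always positive, which excludes $\lambda<0$ in (\ref{rp}).

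We turn to (\ref{series}). Its sufficiency follows from (\ref{rp}), (\ref{range}) and the Schur product theorem. Conversely, suppose $F$ always gives positive matrices. By uniform continuity $F$ extends to lists $x=(x_1,\dots,x_k)$ with $x_a\geq0$ and $\sum x_a\leq1$: we divide the missing weight among many equal eigenvalues and take the limit. In the same way we may allow $\sum_ap_i(a|h)\leq1$ in (\ref{spec}).

Let $h$ be uniform on $\{1,\dots,N\}$, and fix a multi-index $\alpha=(\alpha_1,\dots,\alpha_k)$ with $r=|\alpha|\leq N$. Give the values $h=1,\dots,r$ labels $a(h)$, using the label $a$ exactly $\alpha_a$ times. For $U\subseteq\{1,\dots,r\}$ put $p_U(a|h)=1$ if $h\in U$ and $a=a(h)$, and zero otherwise. The spectrum for the pair $U,U'$ is $x(U\cap U')$, where $Nx(U)_a$ counts the elements of $U$ with label $a$. Positivity gives
\[
0\leq\sum_{U,U'}(-1)^{|U|+|U'|}F(x(U\cap U'))=\sum_U(-1)^{r-|U|}F(x(U))=\Delta^\alpha F(0)\,,
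\]
where $\Delta_a$ is the forward difference in $x_a$ with step $1/N$.

Thus the Bernstein polynomials $(1+\sum_ax_a\Delta_a)^NF(0)$ have nonnegative coefficients. They converge uniformly to $F$ on the simplex, so they are uniformly bounded on the complex domain $\sum|x_a|<1$. By Vitali's theorem $F$ is given there by a convergent power series. Its homogeneous parts $F_d$ are symmetric polynomials, compatible with setting a variable to zero. They can therefore be expanded in power sums,
\[
F_d=\sum_{|\kappa|=d}\gamma_\kappa\,{\sf p}_\kappa\,,\qquad{\sf p}_\kappa(x)=\prod_i\sum_ax_a^{\kappa_i}\,.
\]

If $h$ takes a single value, (\ref{spec}) shows that $F(x\otimes x')$ is a positive kernel. Rescale $x\to tx$, $x'\to t'x'$ and differentiate $d$ times in both $t$ and $t'$ at zero. It follows that
\[
F_d(x\otimes x')=\sum_{|\kappa|=d}\gamma_\kappa\,{\sf p}_\kappa(x)\,{\sf p}_\kappa(x')
\]
is a positive kernel. The ${\sf p}_\kappa$ are linearly independent, so $\gamma_\kappa\geq0$.

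Appending many tiny entries to $x$ increases $\sum x_a$, while in the limit it changes neither $F$ nor the higher power sums. Hence $\gamma_\kappa=0$ if $\kappa$ has a part equal to one. Monotone convergence extends the series to normalized spectra, and a pure state gives $\sum\gamma_\kappa<\infty$. This proves (\ref{series}).

Finally let $n\geq2$ be an integer and $\lambda>0$. The function $F=(\tr\rho^n)^{\lambda/(n-1)}$ is uniformly continuous. If (\ref{rp}) holds, $(x_1^n+x_2^n)^{\lambda/(n-1)}$ is a homogeneous power series, and hence a polynomial. The zeros of $1+t^n$ are simple, so $\lambda/(n-1)$ is an integer. This completes the proof of (I).

The same example answers a question on the Renyi reflected entropy $S_R^{(n)}(A:B)$, which is $S_n(A\bar A)$ in the canonical purification of $\rho_{AB}$. Monotonicity, $S_R^{(n)}(A:BC)\geq S_R^{(n)}(A:B)$, holds for integer $n\geq2$ \cite{df} and fails for $n<2$ \cite{hls}. Non-integer $n>2$ was left open in \cite{hls}. Let $\rho_{ABC}$ be the equal mixture over $h=\pm1$ of the vectors
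\[
\sum_a\sum_{g=\pm1}\sqrt{2^{-r-1}(1+\epsilon hu_a+\epsilon'g\chi_a)}\;|a\rangle_A|a,h,g\rangle_B|g\rangle_C\,.
\]
By (\ref{spec}) the spectrum of $A\bar A$ is $4^{-r}(1+\epsilon^2u_au_{a'})$. Tracing out $C$ before purifying adds $4^{-r}\epsilon'^2\chi_a\chi_{a'}$ to it. Thus
\[
S_R^{(n)}(A:BC)-S_R^{(n)}(A:B)=\epsilon'^2\Big(r!\,n\prod_{j=2}^r(n-j)\,\epsilon^{2r}+O(\epsilon^{2r+2})\Big)+O(\epsilon'^4)\,.
\]
Taking $r=\lfloor n\rfloor+1$, first $\epsilon$ small and then $\epsilon'$ small, we see that monotonicity fails for every non-integer $n>2$.

\section{Determinant representation for the free scalar}

We set the mass to one and identify an interval with its double cone. A region is a finite union of double cones whose closures lie in ${\cal W}$ and are mutually spacelike. We define $I_n(A,\bar B)$ by keeping finitely many canonical pairs of smeared fields in each of the two regions, and letting their spans increase to dense ones. We show below that this limit exists and does not depend on the choice of pairs.

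The formula we obtain is a real time version of the decomposition of free field entropies into twisted partition functions \cite{review}. It has the form of the determinants used for Casimir energies \cite{kk}.

\subsection*{One mode}

A Gaussian state of finitely many modes has $S_n=\sum_js_n(\nu_j)$, where $\nu_j\geq1$ are its symplectic eigenvalues \cite{review}. In terms of $w=(\nu-1)/(\nu+1)$,
\begin{equation}
s_n=\frac{\log(1-w^n)-n\log(1-w)}{n-1}\,,\qquad s_1=-\log(1-w)-\frac{w\log w}{1-w}\,.\label{sn}
\end{equation}
The derivatives with respect to $\nu$ are
\[
s_n'(\nu)=\frac{n}{(n-1)(\nu+1)}\,\frac{1-w^{n-1}}{1-w^n}\,,\qquad s_1'(\nu)=-\frac12\log w\,.
\]
They are odd, meromorphic outside $[-1,1]$, and behave as $1/\nu$ at infinity. Cauchy's formula gives
\begin{equation}
s_n'(\nu)=\int\frac{d\mu_n(x)}{\nu-x}\,,\qquad s_n(\nu)=\textrm{const}+\frac12\int d\mu_n(x)\log(\nu^2-x^2)\,,\label{mu}
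\end{equation}
where $\mu_n$ is an even, real, signed measure of total mass one.

For integer $n\geq2$, $\mu_n$ consists of atoms of weight $1/(n-1)$ at $x=i\cot(\pi j/n)$, $j=1,\dots,n-1$. For $n=1$ it is $dx/2$ on $(-1,1)$. For non-integer $n$ it has atoms at $i\cot(\pi j/n)$, $0<|j|<n/2$, and a continuous density on $(-1,1)$ of size $O(1+(1-|x|)^{n-1})$.

We write
\[
s=\sum_n\lambda_ns_n\,,\qquad\mu=\sum_n\lambda_n\mu_n\,,\qquad\Lambda=\sum_n\lambda_n=\int d\mu\,.
\]
From now on $x$ lies in $(-1,1)$ or is one of the finitely many imaginary atoms. Put $\eta=1-|x|$ in the first case and $\eta=1$ in the second. If $n_0$ is the minimum of $1$ and the indices which occur, then
\begin{equation}
\int d|\mu|\,\eta^{-\varepsilon}<\infty\qquad\textrm{for }\varepsilon<n_0\,.\label{integ}
\end{equation}

\subsection*{The operator associated with a region}

Let $p(\theta)=(\cosh\theta,\sinh\theta)$. For complex test functions define $f_\pm(\theta)=\int d^2y\,f(y)e^{\pm ip(\theta)\cdot y}$ and
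\[
Q_x(f,g)=\frac{1+x}2\langle f_+,g_+\rangle+\frac{1-x}2\langle f_-,g_-\rangle\,,
\]
with the scalar product of $L^2(d\theta)$. Up to normalization $Q_1$ is the two point function and $Q_0$ is its symmetric part. On finitely many canonical pairs $\det Q_x=\prod_j(\nu_j^2-x^2)$, up to a constant factor for each pair. We write $\|f\|^2=Q_0(f,f)$.

For $y\in{\cal W}$ and $f$ with compact support in ${\cal W}$, put
\[
e_y(\theta)=e^{y^0\sinh\theta-y^1\cosh\theta}\,,\qquad Ef=\int d^2y\,f(y)\,e_y\,.
\]
The function $f_+$ is entire and decreases rapidly in the strip $-\pi\leq\textrm{Im}\,\theta\leq0$, and $Ef(\theta)=f_+(\theta-i\pi/2)$. In terms of the boost generator $\omega=i\partial_\theta$, this gives $f_\pm=e^{\pm\pi\omega/2}Ef$. The reflected function $\check g(y)=g(-y)$ has $\check g_\pm=g_\mp$. Hence
\begin{equation}
\begin{gathered}
Q_x(f,g)=\langle Ef,t_x^{-1}Eg\rangle\,,\qquad t_x=\frac1{\cosh\pi\omega+x\sinh\pi\omega}\,,\\
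Q_x(\check f,\check g)=Q_{-x}(f,g)\,,\qquad Q_x(f,\check g)=\langle Ef,Eg\rangle\,.
\end{gathered}\label{blocks}
\end{equation}

Let ${\cal H}_A$ be the Hilbert space obtained from the test functions supported in $A$ with the norm $\|f\|$, and let $E_A:{\cal H}_A\to L^2$ be the extension of $E$. On ${\cal H}_A$ the form $Q_x$ is represented by $1+x\Sigma_A$, where $\Sigma_A$ is a self-adjoint contraction which changes sign under complex conjugation. Define
\begin{equation}
T_A(x)=E_A(1+x\Sigma_A)^{-1}E_A^\dagger\,.\label{T}
\end{equation}
Its transpose is $T_A(-x)$ and its adjoint is $T_A(x^*)$. With finitely many modes, (\ref{mu}), (\ref{blocks}) and the formula for a block determinant give
\begin{equation}
Z(A,B)=\exp\Big(\frac12\int d\mu(x)\,J_x\Big)\,,\qquad J_x=-\log\det\big(1-T_A(x)T_B(-x)\big)\,,\label{det}
\end{equation}
where $J_x$ is real and even in $x$.

To pass to the continuum we need some bounds. Let $v$ solve the Klein-Gordon equation, with smooth compactly supported Cauchy data $v_0,v_1$ at a fixed time. Expanding $v$ in plane waves and using the Schwarz inequality, we have
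\begin{equation}
\Big|\int fv\,\Big|^2\leq C\|f\|^2\int dp\,\Big(\sqrt{1+p^2}\,|\hat v_0(p)|^2+\frac{|\hat v_1(p)|^2}{\sqrt{1+p^2}}\Big)\,.\label{cauchy}
\end{equation}
Fix a double cone $D_0$, based at $y^0=0$ and with closure in ${\cal W}$, which contains the regions under consideration. Constants may depend on $D_0$.

The functions $\partial_\theta^je_y(\theta)$ solve the field equation in $y$. Cutting off their Cauchy data slightly outside the base of $D_0$ does not change them in $D_0$. Thus (\ref{cauchy}) gives $|\partial_\theta^jEf(\theta)|\leq C_je^{-a\cosh\theta}\|f\|$ for some $a>0$. It follows that $(\theta^2-\partial_\theta^2)^NE_{D_0}$ is bounded for every $N$. Hence the $j$-th singular value of $E_A$ is at most $C_Nj^{-N}$, and that of $T_A(x)$ is at most $C_Nj^{-N}/\eta$. Also $\|E_A\|\leq\varrho<1$, since the compact operator $E_{D_0}$ attains its norm and $\cosh\pi\omega>1$ almost everywhere.

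We claim that
\begin{equation}
|J_x|\leq C_\varepsilon\,\eta^{-\varepsilon}\qquad\textrm{for every }\varepsilon>0\,,\label{Jbound}
\end{equation}
uniformly in the regions and their truncations. For imaginary $x$ this follows from $\|T_A(x)\|\leq\varrho^2$ and the bound on singular values. For real $x$ we have $J_x=-\sum_j\log(1-\tau_j^2)$, where $\tau_j\leq C_Nj^{-N}/\eta$ are the singular values of $(1+x\Sigma_A)^{-1/2}E_A^\dagger E_B(1-x\Sigma_B)^{-1/2}$. The inequalities
\[
\eta Q_0\leq Q_x\leq2Q_0\,,\qquad\|f+\check g\|^2\geq(1-\varrho^2)(\|f\|^2+\|g\|^2)
\]
give $1-\tau_j\geq\eta(1-\varrho^2)/2$. So for small $\varepsilon$ we have $-\log(1-\tau_j^2)\leq C\log(2/\eta)\,\tau_j^{\varepsilon/2}$, and summing over $j$ proves (\ref{Jbound}).

When the truncation is removed, the operators (\ref{T}) converge in trace norm for each $x$. By (\ref{integ}), (\ref{Jbound}) and dominated convergence, the limit defining $I_n$ exists and (\ref{det}) holds in the continuum.

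We need one more bound. For real $x$ we have $\langle\psi,T_B(x)\psi\rangle=\sup_{f\in{\cal H}_B}|\langle\psi,Ef\rangle|^2/Q_x(f,f)$, and therefore
\begin{equation}
0\leq T_B(x)\leq t_x\leq\min\big(e^{\pi|\omega|},\,2\eta^{-1}e^{-\pi|\omega|}\big)\,.\label{wedgebound}
\end{equation}
Let $R_\beta=(\cosh\beta\pi\omega)^{-1/2}$. For $0<\beta<1$, a weighted geometric mean of the last two bounds gives $\|R_\beta T_BR_\beta\|\leq C\eta^{-(1-\beta)/2}$. We take a second geometric mean with the bound $C_Nj^{-N}/\eta$ on the singular values, giving the latter the weight $(1-\beta)/2$. This yields the trace norm estimate
\begin{equation}
\|R_\beta T_B(x)R_\beta\|_1\leq C_\beta\,\eta^{-(1-\beta)}\,,\label{Tbound}
\end{equation}
which clearly holds for imaginary $x$ as well.

\subsection*{The cyclotomic inequalities}

We can now prove sufficiency in (II). If only integers $n\geq2$ occur, $\mu$ has an atom of weight $b_d$ at $x_{j/d}=i\cot(\pi j/d)$ for each reduced fraction $0<j/d<1$. For imaginary $x$ we have $T_B(-x)=T_B(x)^\dagger$. Combining $x$ with $-x$ in (\ref{det}) gives
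\begin{equation}
Z(A,B)=\det\big(1-T_A(0)T_B(0)^\dagger\big)^{-b_2/2}\prod_{0<j/d<1/2}\det\big(1-T_A(x_{j/d})T_B(x_{j/d})^\dagger\big)^{-b_d}\,.\label{cyclo}
\end{equation}
For Hilbert-Schmidt operators of norm less than one, $\det(1-XY^\dagger)^{-1}$ is the scalar product of the squeezed states $e^{a^\dagger Yb^\dagger}|0\rangle$ and $e^{a^\dagger Xb^\dagger}|0\rangle$. If the operators are symmetric, $\det(1-XY^\dagger)^{-1/2}$ is that of $e^{a^\dagger Ya^\dagger/2}|0\rangle$ and $e^{a^\dagger Xa^\dagger/2}|0\rangle$ \cite{berezin}. Under (\ref{bd}), $Z$ is thus a product of positive kernels, and is positive. This is what one expects from the replica picture, where each factor is a correlator of twist operators \cite{review}.

For example, if $n'\geq2$ divides $n$, the ratios $\tr\rho^n/\tr\rho^{n'}$ form positive matrices, and (\ref{lin}) improves to
\[
(n-1)\,\delta_n(A,B)\geq(n'-1)\,\delta_{n'}(A,B)\,.
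\]
By (I), the uniformly continuous function $\tr\rho^4/\tr\rho^2$ is not reflection positive in general systems, since $(x_1^4+x_2^4)/(x_1^2+x_2^2)$ is not a polynomial.

\section{The limit of short intervals}

Small regions are known to be represented at leading order by operators quadratic in the field \cite{cardy}. We need this for several intervals and any real index, with control of the errors.

Let $D(y)$ be the double cone over the equal time interval with center $y$ and half-length $l=e^{-L}$. For $f$ supported in it, put $q(f)=\int d^2y'f(y')\cos(y'^0-y^0)$. For any local solution $u$ of the field equation we have, as $l\to0$,
\begin{equation}
|q(f)|\leq C\|f\|\,,\qquad\Big|\int fu-u(y)\,q(f)\Big|\leq C\,l\sqrt L\;\|f\|\,\sup|\partial u|\,.\label{point}
\end{equation}
The supremum is over the interval of twice the length.

To see this, apply (\ref{cauchy}) to $\cos(y'^0-y^0)$ and to $u-u(y)\cos(y'^0-y^0)$, with the Cauchy data cut off at the scale $l$. The first term of the integral is at most $C\|v_0\|_2(\|v_0\|_2+\|v_0'\|_2)$. This is $O(1)$ for the first solution and $O(l^2\sup|\partial u|^2)$ for the second. The second term vanishes for the first solution. For the second it is $O(l^2L\sup|\partial u|^2)$, as is seen by splitting the integral at $|p|=1/l$.

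The strength of a short interval is the number $c(x)=q(1+x\Sigma)^{-1}q^\dagger$, where $\Sigma=\Sigma_{D(y)}$. It is independent of $y$, and it is even in $x$ because $q$ is real. For any fixed $M>0$ we claim that
\begin{equation}
2L\,c(x)\to1\qquad\textrm{uniformly for }\eta\geq L^{-M}\,.\label{c}
\end{equation}

For real $x$, $c(x)=\sup_f|q(f)|^2/Q_x(f,f)$. Use (\ref{point}) with $u=e^{\pm ip(\theta)\cdot y'}$, and take the $L^2$ norm over $|\theta|\leq L-\sqrt L$ with weights $(1\pm x)/2$. This gives
\[
\big(2L-2\sqrt L\big)^{1/2}|q(f)|\leq Q_x(f,f)^{1/2}+CLe^{-\sqrt L}\|f\|\,.
\]
As $\|f\|^2\leq L^MQ_x(f,f)$, we get $2Lc(x)\leq1+o(1)$. On the other hand, a bump of unit integral scaled to fit in $D(y)$ has $q(f)\to1$ and $\|f\|^2=2L+O(1)$. So $2Lc(0)\geq1-o(1)$. Finally, by evenness,
\[
c(x)-c(0)=x^2\,q\,\Sigma^2(1-x^2\Sigma^2)^{-1}q^\dagger\,.
\]
This is nonnegative for real $x$. For imaginary $x$ its modulus is at most $4|x|^2(c(1/2)-c(0))=o(1/L)$. Thus (\ref{c}) follows.

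Now take mutually spacelike points $y_1,\dots,y_r\in{\cal W}$, and put $A_U=\bigcup_{i\in U}D(y_i)$ for $U\subseteq\{1,\dots,r\}$. Between different intervals $Q_x$ has the smooth kernel $2K_0(|y-y'|)$, independent of $x$. Let $G_{ij}=2K_0(|y_i-y_j|)$ for $i\neq j$, and $G_{ii}=0$. By (\ref{point}), used in each variable, on $\bigoplus_{i\in U}{\cal H}_{D(y_i)}$ we have in operator norm
\[
Q_x=\bigoplus_i(1+x\Sigma_i)+\sum_{i,j}q_i^\dagger G_{ij}q_j+O(l\sqrt L)\,,\qquad E=\sum_i|e_{y_i}\rangle q_i+O(l\sqrt L)\,.
\]
Since $\|q_i\|^2=c(0)\to0$, the direct sum norm is equivalent to that of ${\cal H}_{A_U}$, and it can be used to compute $T=EQ_x^{-1}E^\dagger$. For $\eta\geq L^{-M}$ the explicit part of $Q_x$ is inverted by the resolvent identity, and its inverse is bounded by a power of $L$. We obtain
\begin{equation}
T_{A_U}(x)=X\big(c(x)1_U\big)+O(\sqrt l)\,,\qquad X(z)=\sum_{i,j}\big[z(1+Gz)^{-1}\big]_{ij}\,|e_{y_i}\rangle\langle e_{y_j}|\,.\label{X}
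\end{equation}
Here $z=\textrm{diag}(z_1,\dots,z_r)$, and $1_U$ is the diagonal projector onto $U$.

Alternating sums over $U$ will produce derivatives with respect to $X$, and we introduce a space for these. Fix an order $k$, and choose $0<\beta<1$ with $k(1-\beta)<n_0$. Let ${\cal K}$ be the Hilbert space with squared norm
\[
\langle\psi,\cosh(\beta\pi\omega)\psi\rangle=\frac12\sum_\pm\int d\theta\,|\psi(\theta\pm i\beta\pi/2)|^2\,.
\]
It contains $e_y$, which depends analytically on $y\in{\cal W}$. Let ${\cal S}\subset{\cal K}\otimes{\cal K}$ be the space of symmetric kernels, and let ${\cal P}_k$ be the Hilbert direct sum of its symmetric powers of order at most $k$. We regard $X_1\cdots X_r\in{\cal P}_k$ as the derivative at $X=0$ in the directions $X_1,\dots,X_r$. For $\Phi,\Psi\in{\cal P}_k$ define, by acting on formal power series,
\begin{equation}
\begin{gathered}
\ell_B(\Phi)=\Phi_X\exp\sum_{j\geq1}\frac1{2j}\int d\mu(x)\,\tr\big(XT_B(-x)\big)^j\,,\\
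(\Phi,\Psi)=\Phi_X\Psi_Y\det(1-XY)^{-\Lambda/2}\,.
\end{gathered}\label{forms}
\end{equation}
Both are continuous on ${\cal P}_k$. Indeed, $(\Phi,\Psi)$ is a finite sum of contractions of the two tensors with permuted indices. Likewise $\ell_B(\Phi)$ is a finite sum of integrated contractions of $\Phi$ with at most $k$ factors $T_B$, and these are bounded by (\ref{integ}) and (\ref{Tbound}).

For $r\leq k$ let $\Phi_y\in{\cal P}_k$ act on a function $H(X)$ as $\partial_{z_1}\cdots\partial_{z_r}H(X(z))|_{z=0}$. By the chain rule,
\begin{equation}
\Phi_y=\prod_{i=1}^r(e_{y_i}\otimes e_{y_i})+\textrm{terms of lower order}\,.\label{top}
\end{equation}
Extend $Z$ bilinearly to formal combinations of regions, and put
\[
V_y=(2L)^r\sum_U(-1)^{r-|U|}A_U\,.
\]
For any fixed region $B$ and any second set of points $y'$, we claim that as $l\to0$
\begin{equation}
Z(V_y,B)\to\ell_B(\Phi_y)\,,\qquad Z(V_y,V_{y'})\to(\Phi_y,\Phi_{y'})\,.\label{limit}
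\end{equation}

The proof has three steps. First, by (\ref{integ}) and (\ref{Jbound}), omitting the range $\eta<L^{-M}$ in (\ref{det}) changes $\log Z$ by $O(L^{-Mn_0/2})$. We choose $M$ so large that this is $o(L^{-2k})$.

Second, in the remaining range we replace $T_{A_U}$ by $X=X(c(x)1_U)$. Using (\ref{Tbound}) with its parameter close to one, the numbers $\langle e_{y_i},T_B(x)e_{y_j}\rangle$ are $O(\eta^{-\varepsilon})$ for any $\varepsilon>0$. We take $\varepsilon M<1$ and $\varepsilon k<n_0$. Then $\det(1-XT_B)$ is the determinant of an $r\times r$ matrix which tends uniformly to the identity, and $\|(1-XT_B)^{-1}\|$ is bounded by a power of $L$. Since $\|(T_{A_U}-X)T_B\|_1=O(\sqrt l\,L^M)$, the replacement changes $J_x$ by $O(l^{1/4})$.

Third, we have obtained $Z(A_U,B)=H_L(1_U/2L)+o(L^{-2k})$, where
\[
H_L(z)=\exp\Big(-\frac12\int_{\eta\geq L^{-M}}d\mu(x)\,\log\det\big(1-X(2Lc(x)z)\,T_B(-x)\big)\Big)\,.
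\]
Hence $Z(V_y,B)$ is, up to $o(1)$, the average of $\partial_{z_1}\cdots\partial_{z_r}H_L$ over the cube $0\leq z_i\leq1/(2L)$. On this cube the derivatives of the integrand of order at most $r$ are $O(\eta^{-k\varepsilon})$. Dominated convergence and (\ref{c}) give the first limit in (\ref{limit}). The second follows in the same way, using (\ref{X}) on both sides. In that case the limiting integrand is independent of $x$, and the integral gives the factor $\Lambda$.

These estimates also show that $Z\to1$ when one or both regions shrink. So the empty region, which occurs in $V_y$ with $Z(\emptyset,B)=1$, can be added to the regions without affecting positivity.

\section{Null vectors and the allowed indices}

We now prove necessity in (II). Suppose $Z$ is a positive kernel. By (\ref{limit}) and the Schwarz inequality,
\begin{equation}
|\ell_B(\Phi)|^2\leq Z(B,B)\,(\Phi^*,\Phi)\label{schwarz}
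\end{equation}
for every region $B$ and every $\Phi$ in the closed span of the $\Phi_y$. The star denotes complex conjugation.

This closed span is all of ${\cal P}_k$. To prove it, we first show that the kernels $e_y\otimes e_y$, with $y$ in any open subset of ${\cal W}$, span a dense subspace of ${\cal S}$. By analyticity their closed span contains $e_y\otimes e_y$ for all $y\in{\cal W}$. With $u_i=e^{\theta_i}$ and $a_\pm=(y^1\mp y^0)/2>0$, this kernel is
\[
e^{-a_+\xi_+-a_-\xi_-}\,,\qquad\xi_\pm=u_1^{\pm1}+u_2^{\pm1}\,.
\]
Differentiating in $a_\pm$ multiplies it by $-\xi_\pm$, and integrating from $a_\pm$ to infinity divides it by $\xi_\pm$. These operations can be repeated. They converge in ${\cal S}$ by dominated convergence, since $\textrm{Re}\,u_i^{\pm1}\geq\cos(\beta\pi/2)|u_i|^{\pm1}$ for $|\textrm{Im}\,\theta_i|\leq\beta\pi/2$.

As $u_1u_2=\xi_+/\xi_-$, we obtain $e_y\otimes e_y$ times every symmetric Laurent polynomial in $u_1,u_2$. This is the symmetric square of the span of all $y$-derivatives of $e_y$. The closure of that span contains every $e_{y'}$, and in particular all translates of $e_y$ in $\theta$. The translates span a dense subspace of ${\cal K}$, because the Fourier transform of $e_y$ is entire and so is nonzero almost everywhere. This proves density in ${\cal S}$.

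Now let $y_1,\dots,y_r$ vary independently in mutually spacelike open sets. Equation (\ref{top}) and induction on $r$ show that the $\Phi_y$ span a dense subspace of ${\cal P}_k$. Thus (\ref{schwarz}) holds for all $\Phi\in{\cal P}_k$.

We apply it to a determinant state. Such states were used in \cite{todorov} to show that the number of flavors of a bilocal field is an integer (see also \cite{mz}). Choose unit vectors $\psi_1,\dots,\psi_k\in L^2$ whose supports in $\omega$ are disjoint compact subsets of $(0,\infty)$. Their complex conjugates are supported at negative $\omega$, so all $2k$ vectors are orthonormal. For a $k\times k$ matrix $\zeta$, consider the symmetric kernel
\[
X_\zeta=\sum_{i,j}\zeta_{ij}\big(|\psi_i\rangle\langle\psi_j|+|\psi_j^*\rangle\langle\psi_i^*|\big)\,,
\]
which acts as $\zeta\oplus\zeta^T$. Let $\Phi=\det(\partial/\partial\zeta_{ij})$, evaluated at $\zeta=0$. This is a real element of ${\cal P}_k$.

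For a diagonal matrix $\textrm{diag}(d_i(x))$, the monomial $\prod_i\zeta_{i\sigma(i)}$ arises from one trace for each cycle of the permutation $\sigma$. Hence
\begin{equation}
\Phi\,\exp\sum_{j\geq1}\frac1j\int d\mu\,\tr\big(\zeta\,\textrm{diag}(d_i)\big)^j=\sum_{\sigma}\textrm{sgn}\,\sigma\prod_{\textrm{cycles }{\sf c}\textrm{ of }\sigma}\int d\mu(x)\prod_{i\in{\sf c}}d_i(x)\,.\label{cycles}
\end{equation}
For $d_i=1$ this reads $\Phi\det(1-\zeta)^{-\Lambda}=\Lambda(\Lambda-1)\cdots(\Lambda-k+1)$. Now $\det(1-X_\zeta X_{\zeta'})^{-\Lambda/2}=\det(1-\zeta\zeta')^{-\Lambda}$. The substitution $\zeta\to\zeta\zeta'$ produces a factor $\det\zeta'$, and $\Phi$ acting on this factor gives $k!$. We find
\begin{equation}
(\Phi,\Phi)=k!\,\Lambda(\Lambda-1)\cdots(\Lambda-k+1)\,.\label{norm}
\end{equation}
By (\ref{schwarz}) this is nonnegative for every $k$, so $\Lambda$ is a nonnegative integer. For $k=\Lambda+1$ the vector $\Phi$ is null, and (\ref{schwarz}) gives
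\begin{equation}
\ell_B(\Phi)=0\qquad\textrm{for every region }B\,.\label{null}
\end{equation}

Let $B$ run through an increasing sequence of double cones exhausting ${\cal W}$. The isometry $f\mapsto R_1^{-1}Ef$ identifies ${\cal H}_B$ with the range of a projector $\Pi_B$ in $L^2$, and
\[
T_B(x)=R_1\Pi_B\big(1+x\,\Pi_B\tanh(\pi\omega)\Pi_B\big)^{-1}\Pi_BR_1\,.
\]
The union of these ranges is dense, since by boost invariance it contains all translates of a function whose Fourier transform is nonzero almost everywhere. Thus $\Pi_B\to1$ and $T_B(x)\to t_x$ strongly.

The matrix elements of $T_B(x)$ between our $2k$ vectors are bounded uniformly in $B$ and $x$. For real $x$ this follows from (\ref{wedgebound}), and for imaginary $x$ from $\|T_B\|\leq1$. We can therefore pass to the limit in (\ref{null}). The limiting matrix is diagonal, and the blocks $\zeta$ and $\zeta^T$ contribute equally because $\mu$ is even. We conclude that (\ref{cycles}) vanishes for $d_i(x)=\langle\psi_i,t_x\psi_i\rangle$.

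Finally, shrink the supports of all the $\psi_i$ to a point $\omega_0>0$, and put $\nu=\coth\pi\omega_0$. Then $d_i(x)\to[\sinh(\pi\omega_0)(\nu+x)]^{-1}$ uniformly in $x$. By (\ref{mu}),
\[
\int\frac{d\mu(x)}{(\nu+x)^j}=\frac{(-1)^{j-1}}{(j-1)!}\,s^{(j)}(\nu)\,.
\]
A set of $j$ elements carries $(j-1)!$ cycles, each of sign $(-1)^{j-1}$. Up to a positive factor, (\ref{cycles}) thus becomes a sum over the partitions of $\{1,\dots,k\}$, which is Fa\`a di Bruno's formula:
\begin{equation}
0=\sum_{\textrm{partitions}}\ \prod_{\textrm{blocks }{\sf c}}s^{(|{\sf c}|)}(\nu)=e^{-s(\nu)}\frac{d^k}{d\nu^k}\,e^{s(\nu)}\,.\label{poly}
\end{equation}
This holds for all $\nu>1$. Reflection positivity therefore requires the one mode function $e^{s(\nu)}$ to be a polynomial.

It remains to compare this with (\ref{sn}). The polynomial equals one at $\nu=1$, so $s$ is analytic in $w$ at $w=0$. If $\lambda_1\neq0$, the expansion of $s$ contains a term $w\log w$ which nothing can cancel. If non-integer indices occur, the same is true of $w^n$ for the smallest of them. Hence only integers $n\geq2$ occur.

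Then $ds/dw$ is a rational function, with residue $b_d$ at each primitive $d$-th root of unity, $d\geq2$. This residue is the order of vanishing of $e^s$ at that point, since $e^s$ is a polynomial in $\nu=(1+w)/(1-w)$. So $b_d$ is a nonnegative integer, and (II) is proved. Up to a power of $1-w$, the function $e^s$ is the product of the cyclotomic polynomials in $w$ raised to the powers $b_d$.

\section{Infinite divisibility}

The validity of (\ref{rp}) for all $\lambda>0$ is equivalent to conditional positivity \cite{ch},
\begin{equation}
\sum_{i,j}\alpha_i\alpha_j\,I_n(A_i,\bar A_j)\geq0\qquad\textrm{whenever }\sum_i\alpha_i=0\,,\label{cp}
\end{equation}
and to the polynomial entropy inequalities written in \cite{casini,ch}. By (II), these fail for the free massive scalar for every $n$, including the entanglement entropy and the integer indices.

The proof also bounds the number of intervals needed. For non-integer $\lambda>0$, the norm (\ref{norm}) is negative at $k=\lfloor\lambda\rfloor+2$. Approximating $\Phi$ by a finite combination of the $\Phi_y$ and using (\ref{limit}), we obtain a finite family of regions with at most $k$ intervals each which violates (\ref{rp}). Taking $\lambda=1/2$ shows that regions with at most two intervals already violate (\ref{cp}). There is no conflict with the tests for massive fields in \cite{casini}, which used the entropy of a single interval.

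For the entanglement entropy (II) says more, since it excludes every $\lambda\neq0$. A representation of $e^{-\lambda S}$ as a correlator of endpoint fields implies (\ref{rp}) \cite{casini}. Such a representation, which exists for the massless fermion, is therefore impossible for the massive scalar.

\section{Final remarks}

For the free scalar, the integer number of replicas and the twist phases $e^{2\pi ij/n}$ can be read off from positivity, as the zeros of the polynomial in (\ref{poly}). For a non-integer index these zeros are accompanied by a cut, and no choice of $\lambda$ removes it.

The argument has three limitations. It uses intervals placed at different times, as the formulation of \cite{casini} allows, and it does not decide what happens if all regions lie on the line $y^0=0$. It does not bound the size of the violating matrices. It also uses the fact that in two dimensions the total momentum of two particles determines their momenta up to exchange, so higher dimensions require an additional argument.

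The massive Dirac field remains open as well. It would be interesting to know whether the infinite divisibility of the massless fermion survives any nonzero mass.

\end{document}
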